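\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{questions*}{Questions}
\newtheorem*{remark*}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\UConf}{\mathrm{UConf}}
\newcommand{\RP}{\mathrm{P}}
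\newcommand{\sK}{\mathsf{K}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\title[On the homology of free $C_2$-equivariant algebras]{On the homology of free algebras over $C_2$-equivariant commutative and little disks operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $RO(C_2)$-graded mod $2$ homology of the free $\EE_V$-algebra on any virtual representation sphere, for every $C_2$-representation $V$ of finite or infinite dimension; this includes free $C_2$-commutative algebras. The answer is a free module on explicit monomials in iterated operations. We determine exactly for which $V$ the free algebra on every spectrum with free homology again has free homology, and we give a basis in all of these cases. We also present the homology ring when $\dim V^{C_2}\geq 2$.

As corollaries we obtain $C_2$-equivariant forms of the theorems of Kudo--Araki and Cohen on iterated loop spaces, of Nakaoka on symmetric groups, and of Serre on Eilenberg--Mac Lane spaces. In particular, for every nonzero finite-dimensional representation $W$, the cochains of $K(\underline{\FF}_2,W)$ form the free $\EE_W$-algebra on the fundamental class.
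\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
To compute with an operadic structure, one needs to know which operations it puts on homology, or equivalently the homology of its free algebras. For $\EE_n$- and $\EE_\infty$-algebras this is classical \cite{KA,CLM}.

The equivariant commutative operads are by now well understood as operads. Stewart \cite{Ste} proved an $\infty$-categorical form of Blumberg and Hill's conjecture \cite{BH15} on their tensor products. For $G=C_2$ with sign representation $\sigma$, one case of her theorem says that a $G$-commutative structure is the same as an $\EE_\infty$-structure interchanging with an $\EE_{\infty\sigma}$-structure. Much less is known about the resulting homology operations. We answer the following questions.

\begin{questions*}
Let $G=C_2$, and take $RO(G)$-graded homology with coefficients in the constant Mackey functor $\underline{\FF}_2$.
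\begin{enumerate}[label={(\Roman*)}]
\item What are all the natural operations on the homology of a $G$-commutative algebra, or of an $\EE_V$-algebra, applied to one class?
\item What is the homology of the loop spaces $\Omega^VS^{V+U}$, for $U^G\neq0$, and of the classifying spaces $B_G\Sigma_k$?
\item What are all the unstable cohomology operations; that is, what is the cohomology of $K(\underline{\FF}_2,W)$?
\end{enumerate}
\end{questions*}

All three reduce to one computation, that of the free $\EE_V$-algebra on a virtual representation sphere. Question (III) corresponds to negative spheres.

We first lift each classical operation $Q_i$ to an equivariant one, whose degree is found by sorting a list of integers. Iterating the lifts gives classes which restrict to the classical basis. To show that they form an equivariant basis, one would expect to need their images in geometric fixed points, and these are complicated. We show that it suffices to know their \emph{degrees}. The localization theorem makes a certain determinant nonzero, and a count of degrees makes it a unit. The count compares our monomials with a stratification of the space of $G$-invariant configurations in $V$.

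\subsection*{Background and motivation}
Let $\PP_nY$ be the free $\EE_n$-algebra on a spectrum $Y$. Its mod $2$ homology carries a product, a bracket of degree $n-1$, and operations $Q_i\colon H_d\to H_{2d+i}$ for $0\leq i<n$, of which $Q_0$ is squaring. Call a possibly empty sequence $I=(i_1,\dots,i_k)$ \emph{admissible} if
\[
0\leq i_1\leq\dots\leq i_k<n,
\]
and put $Q_I=Q_{i_1}\cdots Q_{i_k}$. If $Y$ is a sphere with fundamental class $x$, then the square-free monomials in the classes $Q_Ix$ form a basis of $H_*\PP_nY$.

Now let $H=H\underline{\FF}_2$, and let
\[
V=p+q\sigma,\qquad 0\leq p,q\leq\infty,\qquad n=p+q\geq1 .
\]
Write $\PP_VX$ for the free $\EE_V$-algebra on a genuine $G$-spectrum $X$. When $V$ is $\RR^\infty$, $\infty\sigma$ or $\infty\rho$, with $\rho=1+\sigma$, the operad $\EE_V$ is a weak $\mathcal N_\infty$-operad \cite[\S3.4]{Ste}, and $\EE_{\infty\rho}$-algebras are $G$-commutative algebras. Finite-dimensional $V$ occur for loop spaces, for Real Hochschild homology, and for quotients of Real bordism \cite{QZ}.

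Two new problems arise. First, an $H$-module need not be \emph{free}, that is, a wedge of modules $\Sigma^UH$ with $U\in RO(G)$. Second, even when it is free, the underlying homology only determines the dimension $|U|$ of each generator. One must also find
\[
f(U):=\dim U^G .
\]
The pair $(|U|,f(U))\in\ZZ^2$ determines $U$, and every pair occurs. We measure the distance of $U$ from a multiple of $\rho$ by $\delta(U):=|U|-2f(U)$.

\subsection*{Summary of main results}
The degrees are given by the following rule.

\begin{definition*}
Given $U\in RO(G)$, arrange the $n$ integers
\[
2f(U)+r\quad(0\leq r<p),\qquad\qquad |U|+r\quad(0\leq r<q)
\]
in nondecreasing order $f_0\leq f_1\leq\cdots$, keeping repetitions. For $0\leq i<n$, define $Q_iU\in RO(G)$ by
\[
|Q_iU|=2|U|+i,\qquad f(Q_iU)=f_i .
\]
\end{definition*}

In Section \ref{sec:ops} we construct natural operations $Q_i\colon\pi_UR\to\pi_{Q_iU}R$ on $\EE_V$-algebras $R$ in $H$-modules, lifting the classical ones. When $p\geq1$ there is also a product, and when $n<\infty$ there is a bracket of degree $V-1$. When $p=0$ there is no product, but the monomials needed below still make sense (Construction \ref{con:monomials}).

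\begin{maintheorem}\label{thm:A}
Let $X$ be a $G$-spectrum such that $H\wedge X$ is free on classes $\{x_\alpha\}$. Assume one of the following:
\begin{enumerate}[label={(\alph*)}]
\item there is exactly one class $x_\alpha$;
\item $n<\infty$ and $p\geq1$;
\item $p=\infty$.
\end{enumerate}
Let $L=\{x_\alpha\}$ in cases (a) and (c), and let $L$ be a Hall basis of iterated brackets of the $x_\alpha$ in case (b). Then $H\wedge\PP_VX$ is free on the square-free monomials in the classes
\[
Q_I\ell,\qquad \ell\in L,\quad I\text{ admissible}.
\]
If neither (b) nor (c) holds and there are at least two classes $x_\alpha$, then $H\wedge\PP_VX$ is not free.
\end{maintheorem}

Equivariantly, $Q_0$ is sometimes the square and sometimes the norm. For this reason the homology ring need not be polynomial.

\begin{maintheorem}\label{thm:B}
In any of the cases (a)--(c), suppose that $p\geq2$. Then $H_\star\PP_VX$ is the commutative $H_\star$-algebra generated by the classes $z=Q_I\ell$, subject to one relation for each generator:
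\begin{equation}\label{eq:square}
z^2=a^hQ_hz+\sum_{0\leq i<h}a^iu^{-\delta(z)-i}Q_iz,\qquad h=\min\bigl(q,\max(0,-\delta(z))\bigr).
\end{equation}
Here $a\in H_{-\sigma}$ and $u\in H_{1-\sigma}$ are the Euler and orientation classes, and every class $Q_iz$ which occurs is again a generator.
\end{maintheorem}

By Yoneda's lemma, these theorems list the natural operations on $\EE_V$-algebras in $H$-modules, which answers Question (I). The next statement answers Question (II).

\begin{maincorollary}\label{cor:C}
\leavevmode
\begin{enumerate}
\item Let $X$ be a pointed $G$-CW complex with $X$ and $X^G$ connected and with free reduced homology. Then Theorems \ref{thm:A} and \ref{thm:B} hold with $(\Omega^V\Sigma^VX)_+$ in place of $\PP_VX$.
\item Take $V=\infty\rho$, and let $x\in H_0(B_G\Sigma_1)$ be the generator. Then
\[
\bigoplus_{k\geq0}H_\star(B_G\Sigma_k)\cong H_\star[\,Q_{i_1}\cdots Q_{i_m}x\mid m\geq0,\ 0<i_1\leq\dots\leq i_m\,]
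\]
is a polynomial algebra. The homology of the equivariant infinite loop space $\Omega^{\infty\rho}S^{\infty\rho}$ is obtained from it by inverting $x$ and $x^2+aQ_1x$.
\end{enumerate}
\end{maincorollary}

For Question (III), recall that the cochains $F(K_+,H)$ of a $G$-space $K$ form a $G$-commutative $H$-algebra, hence an $\EE_V$-algebra for every $V$.

\begin{maintheorem}\label{thm:D}
Let $W\neq0$ be a finite-dimensional representation. Let either
\begin{enumerate}
\item $K=K(\underline{\FF}_2,W)$ and $V=W$, or
\item $K=K(\underline{\ZZ},W)$ and $V\subset W$ a nonzero subrepresentation of codimension one.
\end{enumerate}
Then $H\wedge K_+$ is free, and the fundamental class $\iota\in H^W(K)$ induces an equivalence of $\EE_V$-algebras
\[
H\wedge\PP_VS^{-W}\xrightarrow{\ \sim\ }F(K_+,H).
\]
The square-free cup product monomials in the classes $Q_I\iota$, with $I$ admissible, form a basis of $H^\star(K)$. If $V^G\neq0$, then the relations \eqref{eq:square} present $H^\star(K)$ as a commutative algebra.
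\end{maintheorem}

\begin{remark*}
We treat only the group $C_2$ and inputs with free homology. Some such restriction is needed for an answer of this form: the homology of $B_{C_4}\Sigma_2$ is not free \cite{Geo}, and neither is the $C_\ell$-equivariant dual Steenrod algebra for odd primes $\ell$ \cite{SW}. Theorem \ref{thm:A} shows that each inadmissible composite has a unique expansion in our basis, but we do not give closed formulas for these Adem relations.
\end{remark*}

\subsection*{Relationship to the literature}
The nonequivariant theorems of Kudo--Araki \cite{KA}, Nakaoka \cite{Nak}, Cohen and May \cite{CLM}, and Serre \cite{Ser} are inputs to our proofs; we do not reprove them.

The closest earlier work is that of Behrens and Wilson \cite{BW}, who computed $H_\star\Omega^\rho S^{\rho+1}$. This is the case $V=\rho$, $X=S^1$ of Theorem \ref{thm:A}. We take from them the strategy of lifting classical generators by operations and testing the result on underlying spectra and geometric fixed points. Replacing the second test by a count is what allows us to treat all $V$. Hu and Kriz \cite{HK} computed the cohomology of $B_G\Sigma_2$, Hill \cite{Hill} treated $V=\sigma$, and Dugger and Hazel \cite{DH} studied ordered configuration spaces. Wilson \cite{Wil} constructed stable Dyer--Lashof operations for $V=\infty\rho$ and stated their Adem relations; Bachmann, Elmanto and Heller \cite{BEH} developed a motivic counterpart. Our basis also involves operations whose degrees are not those of Wilson's operations (Example \ref{ex:comm}).

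Petersen \cite{Pet} computed the homology of $K(\underline{\FF}_2,W)$ for $W=m\sigma$ and $W=\sigma+m$ by Hopf ring methods. To our knowledge, Theorem \ref{thm:D} for general $W$ is new, as are Theorems \ref{thm:A} and \ref{thm:B} beyond the special cases just listed.

The freeness theorem of Kronholm and Hogle--May \cite{Kro,HM} shows that finite complexes built from representation cells have free homology. It supplies many inputs for Theorem \ref{thm:A}, though it does not determine the degrees of generators. Well-chosen flags were used for projective spaces in \cite{Kro}. The bound in Proposition \ref{prop:fixed} is the easy half of a computation in the style of B\"odigheimer--Cohen--Taylor \cite{BCT}. Section \ref{sec:EM} uses equivariant forms of two classical ideas: Steenrod's splitting of symmetric products, and the duality between configuration spaces and truncated symmetric products \cite{BCM}.

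\subsection*{Notation and conventions}
Throughout, $G=C_2$ and $V=p+q\sigma$ has dimension $n\geq1$.
\begin{itemize}
\item For a $G$-spectrum $Z$, we write $Z^e$ for the underlying spectrum, $\Phi Z$ for the geometric fixed points, and $H_UZ=\pi_U^G(H\wedge Z)$. A map is an equivalence if it is one on both $(-)^e$ and $\Phi$.
\item Homology of ordinary spaces and spectra has coefficients in $\FF_2$.
\item For a class $z$ of degree $U$, we write $|z|$, $f(z)$, $\delta(z)$ for $|U|$, $f(U)$, $\delta(U)$.
\item Inequalities between Poincar\'e series are coefficientwise.
\end{itemize}

\section{Free \texorpdfstring{$\EE_V$}{EV}-algebras and their operations}
In Section \ref{sec:modules} we recall the coefficients of $H$ and prove the counting criterion for bases. In Section \ref{sec:free} we recall the description of free algebras as Thom spectra, along with their classical homology. We construct the operations in Section \ref{sec:ops}.

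\subsection{Recollections on \texorpdfstring{$H$}{H}-modules, and a criterion for freeness}\label{sec:modules}

\begin{recollection}[{\cite{HK}}]\label{rec:coeff}
The group $H_U=\pi_UH$ is $\FF_2$ in the following two cases, and is zero otherwise.
\begin{enumerate}
\item $|U|\leq0\leq f(U)$. The generator is $a^{-|U|}u^{f(U)}$.
\item $|U|\geq0$ and $f(U)\leq-2$. The generator is killed by a power of $a$, so it vanishes on geometric fixed points.
\end{enumerate}
The underlying class of $u$ is $1$. Moreover $\Phi H$ is an $H\FF_2$-algebra with $\pi_*\Phi H=\FF_2[w]$, where $w=u/a$ has degree $1$, and the Tate spectrum is $H^{tG}\simeq\Phi H[w^{-1}]$.
\end{recollection}

\begin{lemma}[Counting criterion]\label{lem:count}
Let $Z$ be a finite $G$-spectrum, and let $z_1,\dots,z_N\in H_\star Z$ be homogeneous classes whose underlying classes form a basis of $H_*Z^e$. Suppose that
\[
\sum_j\dim H_j(\Phi Z)\,s^j\leq\sum_{i=1}^Ns^{f(z_i)} .
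\]
Then $H\wedge Z$ is free on $z_1,\dots,z_N$.
\end{lemma}
\begin{proof}
Let $F$ be the free $H$-module on the $z_i$, and let $\varphi\colon F\to H\wedge Z$ be the resulting map. It is an underlying equivalence, so it induces an equivalence of Tate spectra. The natural map $\Phi M[w^{-1}]\to M^{tG}$ is an equivalence for $M=H$ and for $M=G_+\wedge H$, hence for every compact $H$-module. Therefore $\pi_*\Phi\varphi$ becomes an isomorphism after inverting $w$.

The source of $\pi_*\Phi\varphi$ is a free $\FF_2[w]$-module on classes of degrees $f(z_i)$, and its target is $\FF_2[w]\otimes H_*\Phi Z$. The two ranks must agree, so the assumed inequality is an equality. The determinant of $\pi_*\Phi\varphi$ is a nonzero homogeneous element of $\FF_2[w]$. Its degree is the difference between the sums of the degrees of the two bases, which is zero. So the determinant is $1$, and $\Phi\varphi$ is an equivalence.
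\end{proof}

\subsection{Recollections on free algebras}\label{sec:free}

\begin{recollection}\label{rec:free}
The free $\EE_V$-algebra is graded by \emph{weight}:
\[
\PP_VX=\bigvee_{k\geq0}\PP_V^kX,\qquad \PP^k_VX\simeq\Conf_k(V)_+\wedge_{\Sigma_k}X^{\wedge k},
\]
where the smash power is the genuine one. The spectrum $H$ is a $G$-commutative ring \cite{Ull}, its modules form a $G$-symmetric monoidal category, and the free $\EE_V$-algebra in $H$-modules on $H\wedge X$ is $H\wedge\PP_VX$. In particular, this algebra depends only on the $H$-module $H\wedge X$. One may work either with point-set models \cite{BH15,BH20} or with $G$-$\infty$-operads \cite{NS,Ste}.

Suppose that $X=\bigvee_{\alpha\in A}S^{U_\alpha}$. For a manifold $M$, let $\UConf(M;A)$ be the space of finite subsets of $M$ whose points are colored by elements of $A$. The formula above identifies $\PP_VX$ with the Thom spectrum of the virtual $G$-bundle over $\UConf(V;A)$ whose fiber at $S$ is $\bigoplus_{v\in S}U_{\alpha(v)}$. For one color this reads
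\[
\PP_V^kS^U\simeq\UConf_k(V)^{U\otimes\xi_k},
\]
where $\UConf_k(V)=\Conf_k(V)/\Sigma_k$ and $\xi_k$ is the permutation bundle.

If $V$ and $A$ are finite, then the space of $k$-point configurations is the interior of a compact $G$-manifold with boundary. Indeed, the invariant proper function $\sum|v_i|^2+\sum_{i<j}|v_i-v_j|^{-2}$ is semialgebraic, so it has finitely many critical values. In this case $\PP_V^kX$ is a finite $G$-spectrum.
\end{recollection}

We use the classical computation in the following form.

\begin{theorem}[{Cohen and May \cite[I.4, III.3]{CLM}; see \cite[\S5]{Law} for spectra}]\label{thm:classical}
Let $1\leq m\leq\infty$, and let $Y$ be a wedge of spheres with homology basis $\{y_\alpha\}$. Let $L$ be a Hall basis of iterated brackets of the $y_\alpha$ if $m<\infty$, and let $L=\{y_\alpha\}$ if $m=\infty$. Then $H_*\PP_mY$ has a basis consisting of the square-free monomials in the classes $Q_I\ell$, where $\ell\in L$ and $0\leq i_1\leq\dots\leq i_k<m$.
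\end{theorem}

Here $Q_{m-1}$ is Cohen's top operation. Since $Q_0$ is squaring, for $m\geq2$ this is the usual statement that the homology is polynomial on the classes $Q_I\ell$ with no index equal to $0$. We fix a total order on $L$ and always arrange the factors of a monomial so that $\ell$ is nondecreasing; the case $m=1$ is then the Poincar\'e--Birkhoff--Witt theorem. When $Y$ is a single sphere we have $L=\{y\}$, and the statement also holds for $m=0$, where $\PP_0Y=S^0\vee Y$.

\subsection{The operations}\label{sec:ops}

\begin{construction}\label{con:flags}
A \emph{flag} is a chain $0=V_0\subset V_1\subset\cdots$ with union $V$, in which $V_{i+1}=V_i\oplus\epsilon_i$ is obtained by adding the first unused coordinate axis of $\RR^p$ (so $\epsilon_i=1$) or of $q\sigma$ (so $\epsilon_i=\sigma$). Given $U\in RO(G)$, put
\[
U_i=U+\epsilon_i\,(U+V_i)\in RO(G).
\]
If $V_i=p'+q'\sigma$, then
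\begin{equation}\label{eq:cell}
|U_i|=2|U|+i,\qquad f(U_i)=\begin{cases}2f(U)+p'&\text{if }\epsilon_i=1,\\ |U|+q'&\text{if }\epsilon_i=\sigma.\end{cases}
\end{equation}
Call the flag \emph{$U$-sorted} if the sequence $f(U_i)$ is nondecreasing. In that case $U_i=Q_iU$. The \emph{standard flag} for $U$ is the $U$-sorted flag which takes the trivial axis first whenever there is a tie.
\end{construction}

\begin{proposition}\label{prop:weight2}
For a $U$-sorted flag and $0\leq i<n$, there is an equivalence
\[
H\wedge\PP^2_{V_{i+1}}S^U\simeq\bigvee_{l\leq i}\Sigma^{Q_lU}H.
\]
The group $H_{Q_iU}\PP^2_{V_{i+1}}S^U$ has a unique nonzero element $e_i$, whose underlying class is nonzero. The images of $e_0,\dots,e_i$ form a basis.
\end{proposition}
\begin{proof}
The space $\UConf_2(V)$ is equivalent to the projective space $\RP(V)$, and $\xi_2\cong1\oplus\lambda$ for $\lambda$ the tautological line bundle. The complement $\RP(V_{i+1})\smallsetminus\RP(V_i)$ is the representation $\epsilon_i\otimes V_i$, over which $\lambda\cong\epsilon_i$. So $\PP^2_{V_{i+1}}S^U$ is obtained from $\PP^2_{V_i}S^U$ by attaching one cell of degree $U_i=Q_iU$.

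By induction, after smashing with $H$ the attaching map has components in the groups $\pi_{U_i-U_l-1}H$ for $l<i$. These degrees have dimension $i-l-1\geq0$ and fixed dimension at least $-1$. By Recollection \ref{rec:coeff}, a nonzero component would be a power of $u$. The underlying attaching map would then be nonzero, which is impossible because $H_*\RR\RP^i$ has rank $i+1$. This proves the splitting.

For $l<i$, the degree $U_i-U_l$ has positive dimension and nonnegative fixed dimension, so $\pi_{U_i-U_l}H=0$. The group in question is therefore $\pi_0H=\FF_2$, generated by the new summand.
\end{proof}

\begin{construction}
Let $R$ be an $\EE_V$-algebra in $H$-modules. A class $z\in\pi_UR$ determines a map $H\wedge\PP_VS^U\to R$. We define $Q_iz\in\pi_{Q_iU}R$ to be the image of $e_i$, formed with the standard flag for $U$.

The equivalence $\Conf_2(V)\simeq S(V)$ gives a map $S(V)_+\wedge R\wedge_HR\to R$. If $p\geq1$, restricting to the first trivial coordinate vector defines an associative \emph{product}. If $n<\infty$, restricting along the stable boundary map $S^{V-1}\to\Sigma^\infty S(V)_+$ defines the \emph{bracket}. On underlying classes, these three constructions are the classical ones.
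\end{construction}

\begin{construction}\label{con:monomials}
For $p\geq1$, monomials are formed using the product. Suppose that $p=0$. The $G\times\Sigma_2$-map $S(V)\to\Conf_3(V)$ given by $v\mapsto(v,-v,0)$ induces a map
\[
\PP^2_VS^U\wedge S^{U'}\to\PP_V(S^U\vee S^{U'}).
\]
The image of $e_i$ defines an operation in two variables $z$ and $y$, which we write as $Q_iz\star y$. Its degree is the sum of the degrees of $Q_iz$ and $y$. Given a class $x$, distinct nonempty admissible sequences $I_1,\dots,I_r$ listed in some fixed order, and $\varepsilon\in\{0,1\}$, we define the corresponding square-free monomial to be
\[
Q_{I_1}x\star\bigl(Q_{I_2}x\star\cdots(Q_{I_r}x\star x^\varepsilon)\bigr),\qquad\text{where }x^0=1 .
\]
\end{construction}

\begin{lemma}\label{lem:underlying}
In each of the cases (a)--(c) of Theorem \ref{thm:A}, the underlying classes of the square-free monomials form a basis of $H_*(\PP_VX)^e$.
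\end{lemma}
\begin{proof}
For $p\geq1$ this is Theorem \ref{thm:classical}. For $p=0$ we are in case (a), and it suffices to show that $Q_iz\star y=Q_iz\cdot y$ in $H_*\PP_nS^d$.

Consider first the free nonequivariant $\EE_n$-algebra on classes $z$ and $y$. By Theorem \ref{thm:classical}, $Q_iz\star y$ is a multiple $c\,Q_iz\cdot y$ plus multiples of $z[z,y]$ and $[z,[z,y]]$. The map which forgets the point labelled $y$ sends $Q_iz\star y$ and $Q_iz\cdot y$ to $Q_iz$, and it kills the terms with brackets. Hence $c=1$.

Finally, all brackets vanish in $H_*\PP_nS^d$, because this algebra injects into $H_*\PP_\infty S^d$ by Theorem \ref{thm:classical}.
\end{proof}

\section{The homology of free \texorpdfstring{$\EE_V$}{EV}-algebras}
To apply Lemma \ref{lem:count}, we bound the homology of $\Phi\PP_VX$ in Section \ref{sec:fixed}, and we match the bound with the degrees of our monomials in Section \ref{sec:degrees}. Sections \ref{sec:proofA} and \ref{sec:ring} then establish the basis and the ring structure. Section \ref{sec:failure} shows that the hypotheses are sharp.

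\subsection{Geometric fixed points}\label{sec:fixed}
For a weight-graded spectrum $Y=\bigvee_kY_k$, put
\[
P(Y;T)=\sum_{j,k}\dim H_j(Y_k)\,s^jT^k.
\]

\begin{proposition}\label{prop:fixed}
Let $n<\infty$, and let $X=\bigvee_{\alpha\in A}S^{U_\alpha}$ be a finite wedge. Then
\[
P(\Phi\PP_VX;T)\ \leq\ P(\PP_p\Phi X;T)\cdot\prod_{r=0}^{q-1}P(\PP_{n-r}\Sigma^rX^e;T^2).
\]
\end{proposition}
\begin{proof}
The geometric fixed points of a Thom spectrum form the Thom spectrum of the fixed subbundle over the fixed set. An invariant configuration consists of fixed points and free orbits, so
\[
\UConf(V;A)^G\cong\UConf(\RR^p;A)\times\UConf(M;A),\qquad M=(V\smallsetminus V^G)/G\cong\RR^{p+1}\times\RR\RP^{q-1},
\]
where $M$ is empty if $q=0$. A point of $\RR^p$ with color $\alpha$ contributes $1$ to the weight and $f(U_\alpha)$ to the rank of the fixed subbundle. A point of $M$ with color $\alpha$ contributes $2$ to the weight and $|U_\alpha|$ to the rank. By the mod $2$ Thom isomorphism only these ranks matter, and the first factor contributes $P(\PP_p\Phi X;T)$.

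The standard cells of $\RR\RP^{q-1}$ stratify $M$ by submanifolds $M_r\cong\RR^{n-r}$ of codimension $r$, for $0\leq r<q$. Let $B_c\subset\UConf(M;A)$ be the open subset on which the codimensions of the strata containing the points add up to at most $c$. Then $B_c\smallsetminus B_{c-1}$ is a closed submanifold of $B_c$ of codimension $c$. It is the part of $\prod_r\UConf(M_r;A)$ with total codimension $c$. By the Thom isomorphism, $H_*(B_c,B_{c-1})$ is the homology of this submanifold, shifted up by $c$.

The long exact sequences of these pairs therefore bound the homology of $\UConf(M;A)$ by that of $\prod_r\UConf(\RR^{n-r};A)$, with each point of the $r$th factor raising degrees by a further $r$. Including the ranks $|U_\alpha|$, the $r$th factor contributes $P(\PP_{n-r}\Sigma^rX^e;T^2)$.
\end{proof}

\subsection{The degrees of iterated operations}\label{sec:degrees}
Call a subrepresentation of $V$ \emph{$U$-initial} if it occurs in some $U$-sorted flag. The following heredity property is the reason that admissible composites have the correct degrees.

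\begin{lemma}\label{lem:initial}
If $(V_i)$ is a $U$-sorted flag, then $V_{i+1}$ is $Q_iU$-initial for every $i$.
\end{lemma}
\begin{proof}
Let $V'=p'+q'\sigma\subset V$ and $U'\in RO(G)$. Then $V'$ is $U'$-initial exactly when each of the integers in \eqref{eq:cell} used by $V'$ is at most each unused one. Since
\[
\delta(U'+V')=(|U'|+q')-(2f(U')+p'),
\]
the following two conditions together are sufficient:
\begin{enumerate}[label={(\roman*)}]
\item $\delta(U'+V')\geq-1$ or $q'=q$;
\item $\delta(U'+V')\leq1$ or $q'=0$.
\end{enumerate}
Take $U'=Q_iU$ and $V'=V_{i+1}$, so that $U'+V'=(1+\epsilon_i)(U+V_i)+\epsilon_i$.

If $\epsilon_i=\sigma$, then the first summand is a multiple of $\rho$. So $\delta(U'+V')=1$, and both conditions hold.

If $\epsilon_i=1$, write $V_i=p''+q'\sigma$ and $d=\delta(U+V_i)=(|U|+q')-(2f(U)+p'')$. Then $\delta(U'+V')=2d-1$. If $q'<q$, the integer $|U|+q'$ comes after $2f(U)+p''$ in the sorted flag, so $d\geq0$ and (i) holds. If $q'>0$, the integer $|U|+q'-1$ comes before $2f(U)+p''$, so $d\leq1$ and (ii) holds.
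\end{proof}

For the rest of this subsection, $n<\infty$. We record degrees in three families of Laurent polynomials, all taken to be zero for $k<0$. For an integer $d$, put $Q_id=2d+i$. For $V'=p'+q'\sigma$ of dimension $n'$, define
\begin{align*}
\sK_k(m,d)&=\sum_{0\leq i_1\leq\dots\leq i_k<m}s^{Q_Id},\\
\sF_k(V',U)&=\sK_k(p',f(U))+\sum_{0\leq r<q'}\sK_{k-1}(n'-r,|U|+r),\\
\sD_k(m,U)&=\sum_{0\leq i_1\leq\dots\leq i_k<m}s^{f(Q_IU)}\qquad(m\leq n).
\end{align*}
Thus $\sK_k$ counts the classical generators of weight $2^k$, $\sF_k$ counts the generators of weight $2^k$ in the bound of Proposition \ref{prop:fixed}, and $\sD_k$ counts the fixed dimensions of our classes. In $\sD_k$, the degrees $Q_IU$ are always formed with respect to $V$.

\begin{lemma}\label{lem:step}
Let $\epsilon\in\{1,\sigma\}$ and $U'=U+\epsilon(U+V')$. Then
\[
\sF_k(V'+\epsilon,U)-\sF_k(V',U)=\sF_{k-1}(V'+1,U')=\sF_{k-1}(V'+\epsilon,U').
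\]
\end{lemma}
\begin{proof}
Separating the sequences whose last entry is $m$ gives
\begin{equation}\label{eq:K}
\sK_k(m+1,d)-\sK_k(m,d)=\sK_{k-1}(m+1,2d+m).
\end{equation}
Recall that $|U'|=2|U|+n'$. By \eqref{eq:K}, the terms with $r<q'$ contribute
\[
\sum_{r<q'}\sK_{k-2}(n'+1-r,\ |U'|+r)
\]
to the difference on the left. If $\epsilon=1$, the remaining contribution comes from the first term of $\sF_k$, and by \eqref{eq:K} it is $\sK_{k-1}(p'+1,2f(U)+p')$. If $\epsilon=\sigma$, the remaining contribution is the new term with $r=q'$, namely $\sK_{k-1}(p'+1,|U|+q')$. By \eqref{eq:cell}, it equals $\sK_{k-1}(p'+1,f(U'))$ in both cases. This proves the first equality.

The second equality only needs proof for $\epsilon=\sigma$. Then $U'+V'=\rho(U+V')$ is unchanged by multiplication by $\sigma$. So the first equality, applied to $U'$ in place of $U$, gives the same value for $\sF_{k-1}(V'+1,U')-\sF_{k-1}(V',U')$ as for $\sF_{k-1}(V'+\sigma,U')-\sF_{k-1}(V',U')$.
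\end{proof}

\begin{proposition}\label{prop:degrees}
If $V'\subset V$ is $U$-initial of dimension $m$, then $\sD_k(m,U)=\sF_k(V',U)$ for all $k$. In particular, $\sD_k(n,U)=\sF_k(V,U)$.
\end{proposition}
\begin{proof}
We induct on $k$, for all $U$ and $V'$ at once. For $k=0$ both sides are $s^{f(U)}$. Let $k\geq1$, and choose a $U$-sorted flag with $V_m=V'$. Since $\sF_k(0,U)=0$, we have
\[
\sF_k(V',U)=\sum_{i<m}\sF_{k-1}(V_{i+1},Q_iU)=\sum_{i<m}\sD_{k-1}(i+1,Q_iU)=\sD_k(m,U).
\]
The first equality is Lemma \ref{lem:step}. The second is the inductive hypothesis, which applies by Lemma \ref{lem:initial}. The third sorts the sequences $I$ by their last entry $i$.
\end{proof}

\subsection{The basis theorem}\label{sec:proofA}

\begin{proof}[Proof of Theorem \ref{thm:A} in cases (a)--(c)]
By Recollection \ref{rec:free} we may assume that $X=\bigvee_\alpha S^{U_\alpha}$. Passing to a filtered colimit, we may assume that the wedge is finite. The monomials give an underlying basis by Lemma \ref{lem:underlying}.

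\emph{Step 1: one sphere $S^U$, and $n<\infty$.} For a Laurent polynomial $g=\sum g_js^j$ with nonnegative coefficients, put $\Lambda(g;T)=\prod_j(1+s^jT)^{g_j}$. Theorem \ref{thm:classical} says that
\[
P(\PP_mS^d;T)=\prod_{k\geq0}\Lambda\bigl(\sK_k(m,d);T^{2^k}\bigr).
\]
Propositions \ref{prop:fixed} and \ref{prop:degrees} therefore give
\[
P(\Phi\PP_VS^U;T)\leq\prod_{k\geq0}\Lambda\bigl(\sF_k(V,U);T^{2^k}\bigr)=\prod_{k\geq0}\Lambda\bigl(\sD_k(n,U);T^{2^k}\bigr).
\]
The right side counts the square-free monomials by weight and fixed dimension. Now apply Lemma \ref{lem:count} in each weight.

\emph{Step 2: case (b).} A bracket $\ell$ of $c$ generators, with degrees $U_{\alpha_1},\dots,U_{\alpha_c}$, has weight $c$ and degree
\[
U_\ell=\sum_jU_{\alpha_j}+(c-1)(V-1).
\]
Since $p\geq1$, Theorem \ref{thm:classical} applies to every factor in Proposition \ref{prop:fixed}, with the same Hall basis. In $H_*\PP_p\Phi X$, the word $\ell$ has degree
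\[
\sum_jf(U_{\alpha_j})+(c-1)(p-1)=f(U_\ell).
\]
In $H_*\PP_{n-r}\Sigma^rX^e$, it has degree
\[
\sum_j(|U_{\alpha_j}|+r)+(c-1)(n-r-1)=|U_\ell|+r.
\]
So the bound for $X$ is the product, over $\ell\in L$, of the bounds for the spheres $S^{U_\ell}$ with $T$ replaced by $T^c$. By Step 1, this product counts the square-free monomials in the $Q_I\ell$ by weight and fixed dimension. Lemma \ref{lem:count} applies again.

\emph{Step 3: one sphere $S^U$, and $n=\infty$.} Put $V^{(N)}=\min(p,N)+\min(q,N)\sigma$. The first $N$ steps of any standard flag are the same for $V^{(N)}$ as for $V$. Hence a monomial whose indices are all less than $N$ has the same degree for $V$ and for each $V^{(N')}$ with $N'\geq N$, and these classes correspond under the inclusions.

Put $\mu(U)=\min(|U|,2f(U))$. For any ambient representation we have $f(Q_iU)\geq\mu(U)+\lfloor i/2\rfloor$, since each integer occurs at most twice in the defining list. It follows that
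\[
\mu(Q_iU)-1\geq2(\mu(U)-1)+i.
\]
So a monomial $z$ of weight $k$ in which the index $i$ occurs satisfies $2f(z)\geq k(\mu(U)-1)+i$.

Fix a weight $k$ and a degree $j$. By this estimate, for large $N$ the monomials with $f(z)\leq j$ are the same for $V^{(N)}$ as for $V$. Only these monomials contribute to $\pi_j\Phi$ of the free module. By Step 1 they give an isomorphism onto $\pi_j\Phi(H\wedge\PP^k_{V^{(N)}}S^U)$, compatibly in $N$. Taking the colimit over $N$ shows that the map from the free module to $H\wedge\PP^k_VS^U$ is an equivalence on geometric fixed points.

\emph{Step 4: case (c).} When $p=\infty$, the map $\EE_V\to\EE_{V\oplus\RR^\infty}$ is an equivalence, so $\EE_V\otimes\EE_\infty\simeq\EE_V$ by \cite[\S3.4]{Ste}. By \cite[\S2.2]{Ste}, finite coproducts of algebras over such a $G$-operad are smash products. Thus the product induces an equivalence $\bigwedge_\alpha\PP_VS^{U_\alpha}\simeq\PP_VX$, and the claim follows from Step 3.
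\end{proof}

\subsection{The ring structure}\label{sec:ring}

\begin{proposition}\label{prop:square}
Let $p\geq1$. Then \eqref{eq:square} holds for every homogeneous class $z$ in an $\EE_V$-algebra in $H$-modules. If $z=Q_mz'$, then the integer $h$ in \eqref{eq:square} satisfies $h\leq m$.
\end{proposition}
\begin{proof}
Let $U$ be the degree of $z$. The standard flag for $U$ begins with $h$ sign axes, followed by a trivial axis, so $V_{h+1}=h\sigma+1$. The universal square is the class $\kappa\in H_{2U}\PP^2_{V_{h+1}}S^U$ of the trivial line in $\RP(V_{h+1})$. By Proposition \ref{prop:weight2} and Recollection \ref{rec:coeff},
\[
\kappa=c_ha^he_h+\sum_{i<h}c_ia^iu^{-\delta(U)-i}e_i\qquad\text{for some }c_i\in\FF_2 .
\]

To find the $c_i$ we pass to Borel theory, that is, we replace $H$ by $F(EG_+,H)$. There $u$ is a unit and every virtual $G$-bundle has a unique Thom class. The equation becomes $\kappa=\sum_{i\leq h}c_it^ie_i$, where $t=a/u$ generates $H^*(BG)$. Each $e_i$ now pairs with the Borel cohomology of $\RP(V_{i+1})$, lowering degrees by $i$.

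Let $y=w_1(\lambda\otimes\sigma)$ in Borel cohomology. For $i,l\leq h$, consider $\langle y^l,e_i\rangle\in H^{l-i}(BG)$. It is $0$ if $l<i$, for degree reasons. It is $1$ if $l=i$, by the underlying computation. If $l>i$, then $V_{i+1}=(i+1)\sigma$, and $G$ acts trivially on $\RP(V_{i+1})$ and on $\lambda\otimes\sigma$. So $y^l$ restricts to zero there, and the pairing is again $0$. On the other hand $y$ restricts to $t$ at the trivial line, so $\langle y^l,\kappa\rangle=t^l$. Hence every $c_l$ is $1$.

For the last claim, let $(V'_i)$ be the standard flag for the degree of $z'$. By Lemma \ref{lem:initial}, $V'_{m+1}$ is $U$-initial. In any $U$-sorted flag, at least $h$ sign axes precede the first trivial axis. So $h\leq m$ if $V'_{m+1}$ contains a trivial axis. Otherwise $V'_{m+1}=(m+1)\sigma$, and $U+m\sigma$ is a multiple of $\rho$ by Construction \ref{con:flags}. Then $\delta(U)=-m$, and again $h\leq m$.
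\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $p\geq2$, the space $S(V)^G$ is connected and the product is homotopy commutative. No signs occur, because $\pi_0H=\FF_2$. By Proposition \ref{prop:square}, the relations hold and involve only admissible sequences; when $I$ is empty this uses $h\leq q$ and $h<n$. Each use of a relation lowers the number of generators in a monomial. So the algebra defined by the presentation is spanned by the square-free monomials, and these map to a basis by Theorem \ref{thm:A}.
\end{proof}

\subsection{Failure of freeness for several generators}\label{sec:failure}
The next observation completes the proof of Theorem \ref{thm:A}.

\begin{observation}
A nonzero retract of a free $H$-module has nonzero underlying spectrum and nonzero geometric fixed points in the situations at hand. To see this, suppose that $H\wedge X$ has two generators, of degrees $U$ and $U'$, and that $H\wedge\PP_VX$ is free. Then $H\wedge S(V)_+\wedge S^{U+U'}$ is a retract of a free module. If neither (b) nor (c) holds, there are two possibilities.

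If $p=0$, then $S(V)$ is a free $G$-space, so $u$ acts invertibly on its homology, which is nonzero. If $0<p<\infty$ and $q=\infty$, then $\Sigma^\infty S(V)_+$ has the summand $\Sigma^{p-1}S^{\infty\sigma}$, on whose nonzero homology $a$ acts invertibly.

In either case a free $H_\star$-module would contain a nonzero submodule on which $a$ or $u$ acts invertibly. This is impossible. Such a submodule contains no nonzero class of the second kind in Recollection \ref{rec:coeff}, since combinations of those are killed by powers of both $a$ and $u$. It would therefore embed in the quotient by these classes, which is a free $\FF_2[a,u]$-module and has no nonzero element infinitely divisible by $a$ or by $u$.
\end{observation}

\section{Corollaries in equivariant homotopy theory}
In Section \ref{sec:loops} we apply the basis theorem to loop spaces and symmetric groups. In Section \ref{sec:EM} we apply it to negative spheres and obtain the cohomology of Eilenberg--Mac Lane spaces.

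\subsection{Loop spaces and symmetric groups}\label{sec:loops}

\begin{example}\label{ex:comm}
For $V=\infty\rho$ the sorting rule has a closed form. Put $g=|\delta(U)|$, the absolute value of the integer $\delta(U)$. Then $f(Q_iU)=\mu(U)+\min(i,\lfloor(i+g)/2\rfloor)$, and so
\begin{equation}\label{eq:delta}
\delta(Q_iU)=\delta(U)+\max\bigl(g-i,\ (g+i)\bmod2\bigr).
\end{equation}
For $i\geq g-1$, the operation $Q_i$ shifts degrees by $j\rho$ or $j\rho-1$ for some $j$, as Wilson's stable operations do \cite{Wil}. For $i\leq g-2$ it raises $\delta$ by at least $2$.

Operations of the second kind already appear among the polynomial generators for symmetric groups. If $x$ has degree $0$, then the classes
\[
Q_3x,\qquad Q_2Q_3x,\qquad Q_1Q_2Q_3x,\qquad Q_1Q_1Q_2Q_3x
\]
have $\delta=1,2,3,5$. The last is a generator in $H_{15+20\sigma}(B_G\Sigma_{16})$, and no composite of four of the stable operations has this degree.
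\end{example}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) By the equivariant approximation theorem \cite{RS} (see also \cite{GM}), $\Omega^V\Sigma^VX$ is the free $\EE_V$-space on the pointed $G$-space $X$, with the base point as unit. Its suspension spectrum is therefore the free $\EE_V$-algebra on the object $S^0\to\Sigma^\infty_+X\simeq S^0\vee\Sigma^\infty X$ with its given unit. This algebra is $\PP_V\Sigma^\infty X$.

(2) We have $\UConf_k(\infty\rho)=B_G\Sigma_k$, so the left side is $H_\star\PP_{\infty\rho}S^0$. By \eqref{eq:delta}, every class $Q_Ix$ has $\delta\geq0$. So \eqref{eq:square} reads $z^2=Q_0z$, and Theorem \ref{thm:B} gives the stated polynomial algebra.

By the equivariant Barratt--Priddy--Quillen theorem \cite{GM}, the map $\coprod_kB_G\Sigma_k\to\Omega^{\infty\rho}S^{\infty\rho}$ is a group completion on underlying spaces and on fixed points. The components of the fixed points of the source are generated by the two $G$-orbits, which have homology classes $x$ and $\nu\in H_0(B_G\Sigma_2)$. Inverting these two classes therefore gives the homology of the target, as one checks on underlying spectra and geometric fixed points.

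The group $H_0(B_G\Sigma_2)$ has basis $x^2$, $aQ_1x$. The classes $\nu$ and $x^2$ have the same underlying class, but they lie in different components of the fixed set. Hence $\nu=x^2+aQ_1x$.
\end{proof}

\begin{example}
For $V=\rho$ and $X=S^1$, the class $t_i=Q_1^ix$ has degree $2^i\rho-\sigma$, and $Q_0t_i$ has degree $(2^{i+1}-1)\rho$. Relation \eqref{eq:square} reads $t_i^2=at_{i+1}+uQ_0t_i$. These are the degrees found by Behrens and Wilson \cite{BW}.
\end{example}

\subsection{Eilenberg--Mac Lane spaces}\label{sec:EM}
Let $K$, $V$ and $W$ be as in Theorem \ref{thm:D}. We first find the homology of $K$ as an abstract $H$-module. Write $D$ for the Spanier--Whitehead dual.

\begin{proposition}\label{prop:EM}
There is an equivalence of $H$-modules $H\wedge K_+\simeq\bigvee_{k\geq0}H\wedge D(\PP^k_VS^{-W})$.
\end{proposition}
\begin{proof}
We use two standard facts. First, $H$-modules are equivalent to the derived category of $\underline{\FF}_2$-modules, and $H\wedge Y$ corresponds to the fixed point Mackey functor of the reduced chains of $Y$; see \cite{DHM}. So for a pointed simplicial $G$-set $Y$, the module $H\wedge Y$ depends only on the simplicial $\FF_2[G]$-module $\widetilde\FF_2[Y]$. Second, let $Y$ be a simplicial model of $S^W$. By the equivariant Dold--Thom theorem \cite{dS}, the reduced linearizations $\widetilde\FF_2[Y]$ and $\widetilde\ZZ[Y]$ are models of $K(\underline{\FF}_2,W)$ and $K(\underline{\ZZ},W)$.

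\emph{Case (1).} For any pointed set $Y$, the group algebra of $\widetilde\FF_2[Y]$ is the exterior algebra on the elements $[y]-1$, where $y$ runs over the non-base points. Let $\Lambda^kY$ be the quotient of $Y^{\wedge k}/\Sigma_k$ by the tuples with a repeated entry. Then
\[
\bigoplus_k\widetilde\FF_2[\Lambda^kY]\longrightarrow\FF_2\bigl[\widetilde\FF_2[Y]\bigr],\qquad (y_1,\dots,y_k)\longmapsto\prod_i([y_i]-1)
\]
is an isomorphism, natural in pointed maps. For our model of $S^W$, the realization of $\Lambda^kY$ is the one-point compactification $\UConf_k(W)^+$. Thus
\[
H\wedge K_+\simeq\bigvee_kH\wedge\UConf_k(W)^+ .
\]
The tangent bundle of $\UConf_k(W)$ is $W\otimes\xi_k$. By equivariant Atiyah duality \cite[III.5]{LMS} and Recollection \ref{rec:free}, $\UConf_k(W)^+$ is dual to $\PP^k_WS^{-W}$.

\emph{Case (2).} The map from the free commutative monoid $\widetilde\NN[Y]$ to $\widetilde\ZZ[Y]$ is a group completion on underlying simplicial sets and on fixed points. In both cases $\pi_0$ of the source is already a group, because $S^W$ is connected, so that every sum $y+gy$ is connected to $0$ through fixed elements. Hence the map is a $G$-equivalence. The monoid algebra of $\widetilde\NN[Y]$ is polynomial on the elements $[y]-1$. As in case (1), this gives
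\[
H\wedge K_+\simeq\bigvee_kH\wedge(W^k/\Sigma_k)^+ .
\]

Write $W=V\oplus\epsilon$. Let $E\subset W^k/\Sigma_k$ be the open subset on which the $k$ projections to $V$ are distinct, and let $Z$ be its complement. We claim that $Z$ and $Z^G$ have zero compactly supported cohomology.

Consider the projection $Z\to V^k/\Sigma_k$. Each fiber is a product of spaces $\RR^m/\Sigma_m$, with $m\geq2$ in at least one factor. Using the mean and the consecutive gaps as coordinates, $\RR^m/\Sigma_m\cong\RR\times[0,\infty)^{m-1}$. So each fiber has the form $\RR^b\times[0,\infty)^c$ with $c\geq1$. Over a fixed point, $G$ acts linearly on $\RR^b$ and permutes the coordinates of $[0,\infty)^c$, so the fixed part of the fiber has the same form. Such a space has zero compactly supported cohomology, and the claim follows from the Leray spectral sequence.

The collapse $(W^k/\Sigma_k)^+\to E^+$ is therefore a homology isomorphism on underlying spaces and on fixed points, so it becomes an equivalence after smashing with $H$. Finally, $E$ is the total space of $\epsilon\otimes\xi_k$ over $\UConf_k(V)$. By Atiyah duality, $E^+$ is dual to $\UConf_k(V)^{-W\otimes\xi_k}=\PP^k_VS^{-W}$.
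\end{proof}

To identify the generators, we need a version of the counting criterion for infinitely many classes.

\begin{lemma}\label{lem:endo}
Let $F$ be a free $H$-module such that, for each $d$, only finitely many generators $z$ have $|z|\geq d$. Then every endomorphism $\varphi$ of $F$ which is an underlying equivalence is an equivalence.
\end{lemma}
\begin{proof}
Write $F=F_{\geq d}\vee F_{<d}$ according to the dimensions of the generators. The component $F_{\geq d}\to F_{\geq d}$ of $\varphi$ is an underlying equivalence, hence an equivalence by Lemma \ref{lem:count}. The component $F_{\geq d}\to F_{<d}$ has matrix entries in degrees of positive dimension. By Recollection \ref{rec:coeff}, it vanishes on geometric fixed points. So $\pi_*\Phi\varphi$ restricts to an automorphism of each $\pi_*\Phi F_{\geq d}$, and these subgroups exhaust $\pi_*\Phi F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
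Put $F=H\wedge\PP_VS^{-W}$. By Theorem \ref{thm:A} and Proposition \ref{prop:EM}, $H\wedge K_+$ is free, on classes whose degrees are the negatives of those of the monomials $z$ in $F$. Dually,
\[
F(K_+,H)\simeq\prod_kH\wedge\PP^k_VS^{-W}.
\]
It follows that the integers $-|z|$ are the degrees of a basis of $H_*K$, and the integers $-f(z)$ are the degrees of a basis of $H_*K^G$. Both $K$ and $K^G$ have finite type, being finite products of Eilenberg--Mac Lane spaces of finitely generated groups, with finitely many components. So for each $d$, only finitely many monomials have $|z|\geq d$ or $f(z)\geq d$. By Recollection \ref{rec:coeff}, only finitely many factors of the product contribute to each homotopy group. The product therefore agrees with the wedge, and $F(K_+,H)\simeq F$ as $H$-modules.

By Lemma \ref{lem:endo}, it now suffices to show that the map $F\to F(K_+,H)$ induced by $\iota$ is an underlying equivalence. On a class of cohomological degree $m$, the operation $Q_i$ is $\mathrm{Sq}^{m-i}$. Serre's theorem \cite{Ser}, written with these indices, says that the square-free monomials in the classes $Q_I\iota$ with $i_1\leq\dots\leq i_k$ form a basis of $H^*K$, where $i_k<|W|$ for $K(\FF_2,|W|)$ and $i_k<|W|-1$ for $K(\ZZ,|W|)$. In both cases the condition is $i_k<|V|$. So the map takes the underlying basis of $F$ to Serre's basis.

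The cup product monomials have the same degrees and underlying classes as the monomials of Construction \ref{con:monomials}, so Lemma \ref{lem:endo} shows that they form a basis as well. If $V^G\neq0$, then Proposition \ref{prop:square} applies, and the presentation follows as in the proof of Theorem \ref{thm:B}, since the cup product is commutative.
\end{proof}

\end{document}
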